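\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\var}{\mathbf{C}}
\newcommand{\ap}{\mathbf{A}}
\newcommand{\da}{\mathbf{DA}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\bim}{\mathcal{B}}

\begin{document}

\title[Rational transductions and loop deletion]
{Algebraic characterization of rational transductions by deleting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filiot, Gauwin and Lhote proved that, for every decidable class $\var$ of
congruences, it is decidable whether a given rational transduction has a
transducer whose transition congruence lies in $\var$. Their argument rests on
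canonical bimachines and on bimachine minimization.

We give a short proof that needs neither. One equation in the free group tells
which congruences can realize the transduction. This equation survives when we
identify words that differ by a loop, and the identification leaves an
explicitly bounded number of classes. The same argument computes the finitely
many minimal bimachines, and shows that all of them are aperiodic when the
transduction is.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Algebraic characterizations of rational languages}
Among the congruences that recognize a rational language there is a coarsest
one, the syntactic congruence. To know whether the language has an automaton in
a class $\var$, for instance an aperiodic one, it is therefore enough to inspect
a single computable object. Many decision procedures for fragments of logic on
words work in this way.

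\subsection*{Rational transductions}
The same question makes sense for the word functions computed by one-way
nondeterministic transducers. Choffrut's minimal transducer~\cite{Cho03} answers
it when only sequential machines are allowed. In general, however, a piece of
output can be written early, by looking ahead, or late, by remembering the past.
The two options may require incomparable congruences
(Example~\ref{ex:ab}), so that no coarsest congruence exists.

Bimachines~\cite{Sch61,Eil74} make this trade-off explicit, with one automaton
for the past and one for the future. Reutenauer and Sch\"utzenberger constructed
a canonical bimachine for each rational transduction~\cite{RS91}, and studied
rational transductions relative to varieties~\cite{RS95}. Filiot, Gauwin and
Lhote~\cite{FGL16a,FGL19} then proved that a rational transduction has a finite,
computable set of minimal bimachines. From this they derived their main theorem:
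\emph{for a decidable congruence class $\var$, it is decidable whether a
transducer is equivalent to a functional $\var$-transducer}. See also Lhote's
thesis~\cite{Lho18}.

\subsection*{Contributions}
We give a new proof of this theorem (Theorem~\ref{thm:decide}) in its full
generality: the functions may be partial, the transducers may be ambiguous, and
$\var$ is any decidable class. There are two steps.

First, a congruence $\sim$ of finite index that recognizes the domain of $f$
suffices to realize $f$ exactly when, in the free group,
\[
  f(uw)^{-1}f(uw')=f(u'w)^{-1}f(u'w')
  \qquad\text{for all } u\sim u' \text{ and } w\sim w'.
\]
Second, let $\approx$ be the transition congruence of the given transducer. The
equation remains true if we coarsen $\sim$ by identifying $xvy$ with $xy$
whenever $xv\approx x$ and $vy\approx y$. Coarsening does not leave $\var$, and
afterwards every class contains a short word. Only finitely many congruences
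remain to be tested.

The same two steps give the theorem on minimal bimachines
(Theorem~\ref{thm:minimal}). They also show in a few lines that the minimal
bimachines of an aperiodic transduction are all
aperiodic~\cite{FGL16b,FGL19}, and that the class $\da$ behaves in the same way
(Theorem~\ref{thm:ap}).

\subsection*{Comparison with previous papers}
The proof in~\cite[Sections~3 and~4]{FGL19} defines two canonical one-sided
congruences by a boundedness condition on prefix distances, and imports the
computability of the canonical bimachines from~\cite{RS91}. It then develops left
and right minimization and shows that these operations reverse the refinement
order. None of this is used here (Table~\ref{tab:comparison}). In particular, we
never have to decide whether a distance is bounded, because our bound is read
directly from the input. The only results on transducers that we take for granted
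are the two textbook facts of Section~\ref{sec:transducers}.

\begin{table}[ht]
\small
\begin{tabular}{@{}lll@{}}
\toprule
Step & In~\cite{FGL19} & Here\\
\midrule
Transducer to bimachine & left minimization & equation~\eqref{eq:adm}\\
Bound on the size & canonical bimachines, minimization & deleting loops\\
Computing the bound & algorithm of~\cite{RS91} & explicit formula\\
Aperiodic case & determinization with delays & deleting one loop\\
\bottomrule
\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}\label{tab:comparison}
\end{table}

Several ideas are borrowed. The outputs in Proposition~\ref{prop:sufficient} are
the earliest outputs of~\cite{Cho03,RS91}, also used in~\cite{FGL19}. Our
equation is a rank-one condition on blocks of the Hankel matrix of $f$, in the
spirit of the Hankel property of~\cite{RS91}. Lemma~\ref{lem:group} is the
familiar computation behind Choffrut's twinning property~\cite{Cho77,BCPS03}.
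Coarsening one side of a bimachine and then the other follows~\cite{FGL19}.
Finally, deleting loops is a monoid version of the two-sided Karnofsky--Rhodes
expansion of semigroup theory, see~\cite{Til87} and~\cite[Section~3]{AC17}. We
prove what we need in each case. The step that is new, as far as we know, is
Lemma~\ref{lem:key}, which shows that this expansion controls all the machines
realizing $f$.

\section{Congruences and rational transductions}\label{sec:prelim}

\subsection{Words and the free group}
Let $\Sigma$ be a finite alphabet and $\epsilon$ the empty word. We write
$x\wedge y$ and $\bigwedge X$ for the longest common prefix of two words and of a
nonempty language. We view $\Sigma^*$ inside the free group on $\Sigma$, where
all inverses are taken.

\begin{lem}\label{lem:group}
Let $a,b,c,d,e$ belong to a free group. If the sequence $(ab^ncd^ne)_{n\geq0}$
takes finitely many values, then it is constant.
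\end{lem}

\begin{proof}
Two terms coincide, so $b^kcd^k=c$ for some $k\geq1$, that is,
$b^k=(cd^{-1}c^{-1})^k$. Now $k$th roots are unique. Indeed, a nontrivial element
has a unique reduced expression $zrz^{-1}$ with $r$ cyclically reduced, and the
corresponding expression $zr^kz^{-1}$ of its $k$th power determines $z$ and $r$.
Hence $b=cd^{-1}c^{-1}$, that is, $bcd=c$.
\end{proof}

\subsection{Congruence classes}
An equivalence relation on $\Sigma^*$ is a \emph{right} (resp.\ \emph{left})
\emph{congruence} if it is preserved by multiplication on the right (resp.\
left), and a \emph{congruence} if it is both. Its \emph{index} is its number of
classes, and it \emph{recognizes} the unions of its classes. A relation is
\emph{finer} than those containing it, which are \emph{coarser}. The \emph{join}
${\sim_1}\sqcup{\sim_2}$ of two equivalence relations is the transitive closure
of their union. If both relations are right congruences, or left congruences, or
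recognize a given language, then the same is true of their join.

A \emph{congruence class} $\var$ specifies, for each alphabet, a set of
congruences of finite index that is closed under intersection and under
coarsening. It is \emph{decidable} if membership can be tested for a congruence
presented by a morphism onto a finite monoid.

\subsection{Transducers}\label{sec:transducers}
A \emph{transducer} $\trans$ is a nondeterministic finite automaton over
$\Sigma$, reading one letter per transition, whose transitions, initial states
and final states carry output words. An accepting run produces the concatenation
of its outputs. The transducer is \emph{functional} if all accepting runs on the
same word produce the same output. It then \emph{realizes} a partial function
from $\Sigma^*$ to $\Sigma^*$, called a \emph{rational transduction}.

The \emph{transition congruence} of $\trans$ relates two words when they label
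runs between exactly the same pairs of states. It has finite index, is
computable, and recognizes the domain. If it belongs to $\var$, then $\trans$ is
a \emph{$\var$-transducer}. The functions realized by functional
$\var$-transducers are the \emph{$\var$-transductions}.

We use two classical facts.
\begin{enumerate}
\item[(F1)] Functionality of a transducer is decidable~\cite{Sch75,BCPS03}. Hence
so is the equivalence of two functional transducers: their domains must be equal
and their union functional.
\item[(F2)] The image of a rational language under a transducer is effectively
rational~\cite{Ber79}.
\end{enumerate}

From now on, $f$ is a rational transduction with domain $D$. \emph{In formulas,
$f(u)$ stands for $\epsilon$ when $u\notin D$.} A machine realizing $f$ must
still have domain exactly $D$.

\section{Bimachines}\label{sec:bimachines}

In this section we determine which pairs of automata can be equipped with outputs
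so as to realize $f$. The criterion is a single equation, and it can be tested.

\subsection{Bimachines and transducers}
We identify a complete and accessible deterministic automaton with the relation
``leads to the same state''. This is a right congruence if the automaton reads
from left to right, and a left congruence if it reads from right to left.
Accordingly, a \emph{frame} is a pair $({\sim_L},{\sim_R})$ made of a right
congruence and a left congruence, both of finite index and both recognizing $D$.
Their classes are written $[u]_L$ and $[w]_R$.

A \emph{bimachine} $\bim$ with domain $D$ consists of a frame, of output words
$\omega([u]_L,\sigma,[w]_R)$ for $u,w\in\Sigma^*$ and $\sigma\in\Sigma$, and of
output words $\lambda([v]_R)$ and $\rho([v]_L)$ for $v\in D$. It maps
$v=\sigma_1\cdots\sigma_n\in D$ to
\[
 \lambda([v]_R)\cdot
 \prod_{i=1}^n\omega\bigl([\sigma_1\cdots\sigma_{i-1}]_L,\sigma_i,
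                          [\sigma_{i+1}\cdots\sigma_n]_R\bigr)
 \cdot\rho([v]_L).
\]

The usual product construction turns $\bim$ into a transducer $\trans_\bim$. Its
states are the pairs of classes, and its transitions are
\[
 ([u]_L,[\sigma w]_R)\xrightarrow{\ \sigma\ }([u\sigma]_L,[w]_R)
 \qquad\text{with output }\omega([u]_L,\sigma,[w]_R).
\]
For $v\in D$, the state $([\epsilon]_L,[v]_R)$ is initial with output
$\lambda([v]_R)$, and $([v]_L,[\epsilon]_R)$ is final with output $\rho([v]_L)$.
The first component is deterministic and the second is backward deterministic, so
\begin{equation}\label{eq:runs}
 v\text{ labels a run from }([u]_L,r)\text{ to }(l,[w]_R)
 \iff l=[uv]_L\text{ and }r=[vw]_R,
\end{equation}
and this run is unique. Thus $\trans_\bim$ realizes the same function as $\bim$.
Moreover, by~\eqref{eq:runs}, any congruence finer than both $\sim_L$ and
$\sim_R$ is finer than the transition congruence of $\trans_\bim$.

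\subsection{Admissible frames}
We call a frame \emph{admissible} if, for all $u\sim_Lu'$ and $w\sim_Rw'$,
\begin{equation}\label{eq:adm}
 f(uw)^{-1}f(uw')=f(u'w)^{-1}f(u'w'),
\end{equation}
or equivalently
\begin{equation}\label{eq:adm2}
 f(u'w)f(uw)^{-1}=f(u'w')f(uw')^{-1}.
\end{equation}
A congruence $\sim$ is \emph{admissible} if $({\sim},{\sim})$ is an admissible
frame. In any frame, the four words $uw,u'w,uw',u'w'$ are either all in $D$ or
all outside $D$. In the second case the equations hold trivially.

\begin{prop}\label{prop:necessary}
The transition congruence of a transducer realizing $f$ is admissible, and so is
the frame of a bimachine realizing $f$.
\end{prop}

\begin{proof}
Take $u,u',w,w'$ as above, with $uw\in D$. There is a state $q$ that is reached
from initial states by both $u$ and $u'$, and from which both $w$ and $w'$ lead
to final states. For a transducer, take the state after $u$ in an accepting run
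on $uw$. For a bimachine $\bim$, take the state $([u]_L,[w]_R)$ of $\trans_\bim$.
Let $\alpha,\alpha',\beta,\beta'$ be the outputs of these runs on $u,u',w,w'$,
including the initial and final outputs. By functionality,
\[
 f(uw)=\alpha\beta,\quad f(uw')=\alpha\beta',\quad
 f(u'w)=\alpha'\beta,\quad f(u'w')=\alpha'\beta'.
\]
Both sides of~\eqref{eq:adm} are therefore equal to $\beta^{-1}\beta'$.
\end{proof}

\begin{prop}\label{prop:sufficient}
Every admissible frame is the frame of a bimachine realizing $f$.
\end{prop}

\begin{proof}
Factor $f(uw)=p(u,w)\,s(u,w)$, where
\[
 p(u,w)=\bigwedge\{f(uw')\mid w'\sim_Rw\}.
\]
Clearly $p(u,w)$ depends only on $u$ and $[w]_R$. We claim that $s(u,w)$ depends
only on $[u]_L$ and $w$. The reduced form of $f(uw)^{-1}f(uw')$ is $y^{-1}z$,
where $y$ and $z$ are what remains of $f(uw)$ and $f(uw')$ after their longest
common prefix. The word $s(u,w)$ is the longest of the words $y$ obtained as $w'$
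ranges over $[w]_R$. By~\eqref{eq:adm}, these reduced forms do not change when
$u$ is replaced by $u'\sim_Lu$, which proves the claim.

Now put $\lambda([v]_R)=p(\epsilon,v)$, $\rho([v]_L)=s(v,\epsilon)$ and
\begin{equation}\label{eq:omega}
 \omega([u]_L,\sigma,[w]_R)=p(u,\sigma w)^{-1}p(u\sigma,w)
                           =s(u,\sigma w)\,s(u\sigma,w)^{-1}.
\end{equation}
The two expressions agree because they come from two factorizations of
$f(u\sigma w)$. The first is a word, since
$\sigma[w]_R\subseteq[\sigma w]_R$ makes $p(u,\sigma w)$ a prefix of
$p(u\sigma,w)$. It is unchanged when $w$ varies in $[w]_R$, while the second is
unchanged when $u$ varies in $[u]_L$. So $\omega$ is well defined. On an input
$v\in D$, the product of the outputs telescopes to
$p(v,\epsilon)s(v,\epsilon)=f(v)$.
\end{proof}

\begin{cor}\label{cor:test}
Given a transducer realizing $f$, and a right and a left congruence of finite
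index, one can decide whether they form an admissible frame. If they do, one can
compute a bimachine with this frame that realizes $f$.
\end{cor}

\begin{proof}
First check that every class is contained in $D$ or disjoint from it. The words
$p(u,w)$ and $s(u,w)$ are then computable. Indeed, both are empty if
$uw\notin D$. Otherwise $p(u,w)$ is the longest prefix $z$ of $f(uw)$ such that
$f(u[w]_R)\subseteq z\Sigma^*$, and this inclusion is decidable by~(F2).

Choose a representative of each class, and evaluate on the representatives the
formulas for $\lambda$ and $\rho$ and the first expression in~\eqref{eq:omega}.
This gives a bimachine $\bim$. If the frame is admissible, then $\bim$ realizes
$f$ by the preceding proof. The converse holds by
Proposition~\ref{prop:necessary}. It remains to compare $\trans_\bim$ with the
given transducer, using~(F1).
\end{proof}

\section{Algebraic characterization by deleting loops}\label{sec:loops}

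We now show that every admissible frame can be coarsened to an admissible frame
of bounded size. The decision procedure and the finiteness of the set of minimal
bimachines follow directly. Fix a transducer $\trans$ realizing $f$, let
$\approx$ be its transition congruence, let $m$ be the index of $\approx$, and
put
\[
 N=\sum_{0\leq i<m^2}|\Sigma|^i .
\]

\subsection{The loop congruence}
A \emph{loop} is a triple of words $(x,v,y)$ such that $xv\approx x$ and
$vy\approx y$. If $(x,v,y)$ is a loop, then so is $(ux,v,yw)$ for all $u,w$. Let
$\equiv$ be the least equivalence relation such that
\[
 xvy\equiv xy\qquad\text{for every loop }(x,v,y).
\]

\begin{prop}\label{prop:index}
The relation $\equiv$ is a congruence that recognizes $D$ and has index at
most~$N$.
\end{prop}

\begin{proof}
The generating pairs are stable under multiplication on either side, so $\equiv$
is a congruence. It is finer than $\approx$, so it recognizes $D$. A word of
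length at least $m^2$ has more than $m^2$ factorizations into a prefix and a
suffix. Two of them, $x\cdot vy$ and $xv\cdot y$ with $v\neq\epsilon$, give the
same pair of $\approx$-classes. Then $(x,v,y)$ is a loop, and the word is
equivalent to the shorter word $xy$. Hence every class contains a word of length
less than $m^2$.
\end{proof}

\begin{prop}\label{prop:pump}
For every loop $(x,v,y)$ there are words $\alpha,\beta,\gamma$ such that
$f(xv^ny)=\alpha\beta^n\gamma$ for all $n\geq0$.
\end{prop}

\begin{proof}
If $xy\notin D$, then no $xv^ny$ is in $D$, and we take three empty words.
Suppose that $xy\in D$. By Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient}, some bimachine $\bim$ with frame
$({\approx},{\approx})$ realizes $f$. By~\eqref{eq:runs}, the state $([x],[y])$
of $\trans_\bim$ is reached by $x$ from an initial state, lies on a cycle
labelled $v$, and leads by $y$ to a final state. Let $\alpha,\beta,\gamma$ be the
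outputs of these three runs, with the initial output included in $\alpha$ and the
final output in $\gamma$.
\end{proof}

\subsection{Bounding admissible frames}

\begin{lem}\label{lem:key}
If $({\sim_L},{\sim_R})$ is an admissible frame, then so is
$({\sim_L}\sqcup{\equiv},\ {\sim_R}\sqcup{\equiv})$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:index}, joining either component of a frame with
$\equiv$ gives a frame. We treat the right component first. Fix $u\sim_Lu'$ and
consider the map
\[
 \delta(w)=f(u'w)f(uw)^{-1}.
\]
By~\eqref{eq:adm2}, it is constant on each class of $\sim_R$, so it takes
finitely many values. Let $(x,v,y)$ be a loop. Proposition~\ref{prop:pump},
applied to the loops $(u'x,v,y)$ and $(ux,v,y)$, gives
\[
 \delta(xv^ny)=\alpha'(\beta')^n\,\gamma'\gamma^{-1}\,(\beta^{-1})^n\alpha^{-1}
 \qquad\text{for all }n\geq0.
\]
By Lemma~\ref{lem:group} this sequence is constant, and in particular
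$\delta(xvy)=\delta(xy)$. So $\delta$ is constant on the classes of $\equiv$ as
well, and hence on those of ${\sim_R}\sqcup{\equiv}$. This
is~\eqref{eq:adm2} for the frame $({\sim_L},\ {\sim_R}\sqcup{\equiv})$, which is
therefore admissible.

Now fix $w,w'$ related by ${\sim_R}\sqcup{\equiv}$, and let
$\eta(u)=f(uw)^{-1}f(uw')$. By~\eqref{eq:adm} for the frame just obtained, $\eta$
is constant on each class of $\sim_L$, so it takes finitely many values. The same
argument, with the loops $(x,v,yw)$ and $(x,v,yw')$, gives $\eta(xvy)=\eta(xy)$.
Thus $\eta$ is constant on the classes of ${\sim_L}\sqcup{\equiv}$, which
is~\eqref{eq:adm} for the frame in the statement.
\end{proof}

\begin{exa}\label{ex:ab}
The lemma fails with $\approx$ in place of $\equiv$. Over $\{a,b\}$, let $f$
write one $a$ for each occurrence of the factor $ab$. This output can be written
at the $b$ or at the $a$ of the occurrence. So the congruences ``same last
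letter'' and ``same first letter'', with $\epsilon$ alone in its class, are both
admissible. The former is $\approx$ when $\trans$ is the sequential transducer
that remembers the last letter. Their join identifies $a$ with $b$. It is not
admissible, since $f(aa)^{-1}f(ab)=a$ whereas $f(ba)^{-1}f(bb)=\epsilon$.
\end{exa}

\subsection{Deciding \texorpdfstring{$\var$}{C}-rationality}

\begin{thm}\label{thm:decide}
Let $\var$ be a congruence class. Then $f$ is a $\var$-transduction if and only
if $\var$ contains an admissible congruence of index at most $N$. Consequently,
if $\var$ is decidable, it is decidable whether a given transducer realizes a
$\var$-transduction.
\end{thm}

\begin{proof}
Suppose that a transducer with transition congruence ${\sim}\in\var$ realizes
$f$. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:key}, the congruence
${\sim}\sqcup{\equiv}$ is admissible. It is coarser than $\sim$, so it belongs to
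$\var$. It is coarser than $\equiv$, so its index is at most $N$.

Conversely, let ${\sim}\in\var$ be admissible.
Proposition~\ref{prop:sufficient} gives a bimachine $\bim$ with frame
$({\sim},{\sim})$ that realizes $f$. The transition congruence of $\trans_\bim$
is coarser than $\sim$, so $\trans_\bim$ is a $\var$-transducer realizing $f$.

The algorithm checks that the given transducer is functional and computes $N$. It
then lists the finitely many morphisms from $\Sigma^*$ onto monoids with at most
$N$ elements. For each of the associated congruences it tests membership in
$\var$, and tests admissibility by Corollary~\ref{cor:test}.
\end{proof}

Closure of $\var$ under intersection was not used in this proof.

\subsection{Minimal bimachines}
As in~\cite{FGL19}, bimachines realizing $f$ are compared by comparing their
frames componentwise, and two of them are identified when they have the same
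frame. One is \emph{minimal} if no other is strictly coarser. The transition
congruences of the two automata of a bimachine are given by
\[
 v\approx_Lv'\iff\forall u\ \ uv\sim_Luv',\qquad\qquad
 v\approx_Rv'\iff\forall w\ \ vw\sim_Rv'w.
\]
They are the coarsest congruences finer than $\sim_L$ and $\sim_R$, respectively.
When both belong to $\var$, we speak of a \emph{$\var$-bimachine}.

\begin{thm}\label{thm:minimal}
In every minimal bimachine realizing $f$, both components of the frame are
coarser than $\equiv$. The minimal bimachines form a finite set that can be
computed from $\trans$. For any congruence class $\var$, this set contains a
$\var$-bimachine if and only if $f$ is a $\var$-transduction.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, the frames of
minimal bimachines are the admissible frames that have no strictly coarser
admissible frame. The first assertion thus follows from Lemma~\ref{lem:key}.
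Using Corollary~\ref{cor:test}, list the admissible frames whose components have
index at most $N$, each with a bimachine. Coarsening does not increase the index,
so the minimal bimachines are those with no strictly coarser entry in this list.

If $f$ is a $\var$-transduction, take an admissible ${\sim}\in\var$. The frame
$({\sim},{\sim})$ has finitely many coarsenings, so one of them is the frame of a
minimal bimachine. For this bimachine, $\approx_L$ and $\approx_R$ are coarser
than $\sim$ and hence belong to $\var$. Conversely, if a $\var$-bimachine $\bim$
realizes $f$, then ${\approx_L}\cap{\approx_R}$ belongs to $\var$ and is finer
than the transition congruence of $\trans_\bim$. So $\trans_\bim$ is a
$\var$-transducer.
\end{proof}

\section{The aperiodic case}\label{sec:aperiodic}

Some classes contain $\equiv$ as soon as they contain $\approx$. For such a
class, any one minimal bimachine settles the question. We verify this for the
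class $\ap$ of \emph{aperiodic} congruences and for the class $\da$. A congruence
$\sim$ of finite index belongs to $\ap$ if, for some $k\geq1$, we have
$v^{k+1}\sim v^k$ for all $v$. It belongs to $\da$ if, for some $k\geq1$, we have
$(uvw)^kv(uvw)^k\sim(uvw)^k$ for all $u,v,w$.

\begin{thm}\label{thm:ap}
Let $\var$ be $\ap$ or $\da$. Then $f$ is a $\var$-transduction if and only if
all its minimal bimachines are $\var$-bimachines.
\end{thm}

\begin{proof}
Minimal bimachines exist, so the condition is sufficient by
Theorem~\ref{thm:minimal}. For the converse, choose $\trans$ to be a
$\var$-transducer. By Theorem~\ref{thm:minimal}, the congruences $\approx_L$ and
$\approx_R$ of any minimal bimachine are coarser than $\equiv$. It is thus enough
to show that ${\equiv}\in\var$. Let $k$ be the exponent for $\approx$.

For $\ap$, the triple $(v^k,v,v^k)$ is a loop, so $v^{2k+1}\equiv v^{2k}$.

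For $\da$, the defining identity with $v=\epsilon$ shows that $k$th powers are
idempotent modulo $\approx$. With $e=(uvw)^k$ we therefore have
$eve\approx e\approx ee$. Hence $(e,eve,e)$ is a loop, and $e^2ve^2\equiv e^2$.
This is the defining identity with exponent $2k$.
\end{proof}

\section*{Conclusion}
Deleting the loops of the transition congruence of any transducer for $f$ yields
a finite congruence that refines every minimal bimachine of $f$. Together with
equation~\eqref{eq:adm}, this is enough to decide membership in any decidable
congruence class.

Our algorithm is an exhaustive search, and we claim no gain in complexity. The
transfer of logic--algebra correspondences to transductions, and the
\textsc{PSpace}-completeness of aperiodicity for transductions given by
bimachines, are separate results of~\cite{FGL19} that we have not revisited. It
would be interesting to know exactly which congruence classes satisfy the
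conclusion of Theorem~\ref{thm:ap}.

\begin{thebibliography}{BCPS03}

\bibitem[AC17]{AC17}
J.~Almeida and A.~Costa.
Equidivisible pseudovarieties of semigroups.
\emph{Publ. Math. Debrecen}, 90, 2017. arXiv:1603.00330.

\bibitem[BCPS03]{BCPS03}
M.-P.~B\'eal, O.~Carton, C.~Prieur, and J.~Sakarovitch.
Squaring transducers: an efficient procedure for deciding functionality and
sequentiality.
\emph{Theoret. Comput. Sci.}, 292(1):45--63, 2003.

\bibitem[Ber79]{Ber79}
J.~Berstel.
\emph{Transductions and Context-Free Languages}. Teubner, 1979.

\bibitem[Cho77]{Cho77}
C.~Choffrut.
Une caract\'erisation des fonctions s\'equentielles et des fonctions
sous-s\'equentielles en tant que relations rationnelles.
\emph{Theoret. Comput. Sci.}, 5(3):325--337, 1977.

\bibitem[Cho03]{Cho03}
C.~Choffrut.
Minimizing subsequential transducers: a survey.
\emph{Theoret. Comput. Sci.}, 292(1):131--143, 2003.

\bibitem[Eil74]{Eil74}
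S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~A. Academic Press, 1974.

\bibitem[FGL16a]{FGL16a}
E.~Filiot, O.~Gauwin, and N.~Lhote.
First-order definability of rational transductions: an algebraic approach.
In \emph{Proc. LICS}, pages 387--396, 2016.

\bibitem[FGL16b]{FGL16b}
E.~Filiot, O.~Gauwin, and N.~Lhote.
Aperiodicity of rational functions is PSPACE-complete.
In \emph{Proc. FSTTCS}, 2016.

\bibitem[FGL19]{FGL19}
E.~Filiot, O.~Gauwin, and N.~Lhote.
Logical and algebraic characterizations of rational transductions.
\emph{Log. Methods Comput. Sci.}, 15(4):16:1--16:42, 2019. arXiv:1705.03726.

\bibitem[Lho18]{Lho18}
N.~Lhote.
\emph{Definability and Synthesis of Transductions}.
PhD thesis, Universit\'e de Bordeaux, 2018.

\bibitem[RS91]{RS91}
C.~Reutenauer and M.-P.~Sch\"utzenberger.
Minimization of rational word functions.
\emph{SIAM J. Comput.}, 20(4):669--685, 1991.

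\bibitem[RS95]{RS95}
C.~Reutenauer and M.-P.~Sch\"utzenberger.
Vari\'et\'es et fonctions rationnelles.
\emph{Theoret. Comput. Sci.}, 145(1--2):229--240, 1995.

\bibitem[Sch61]{Sch61}
M.-P.~Sch\"utzenberger.
A remark on finite transducers.
\emph{Information and Control}, 4:185--196, 1961.

\bibitem[Sch75]{Sch75}
M.-P.~Sch\"utzenberger.
Sur les relations rationnelles.
In \emph{Automata Theory and Formal Languages}, LNCS~33, pages 209--213.
Springer, 1975.

\bibitem[Til87]{Til87}
B.~Tilson.
Categories as algebra: an essential ingredient in the theory of monoids.
\emph{J. Pure Appl. Algebra}, 48:83--198, 1987.

\end{thebibliography}

\end{document}
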